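\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\ess}{\mathcal{E}}
\newcommand{\term}[1]{\emph{#1}}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Forcing irrational lengths]{Free actions on $\Lambda$--trees:\\ Forcing irrational lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kharlampovich, Myasnikov and Serbin conjectured that a finitely presented group which acts freely on a $\Lambda$--tree acts freely on a $\Z^k$--tree for some $k$. We show that this is false. For each $d\geq3$ we construct a hyperbolic group which acts freely on an $\R^2$--tree and has two elements whose translation lengths, in every free action on every $\Lambda$--tree, have as their ratio the same algebraic number of degree $d$.
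\end{abstract}

\maketitle

\section{Introduction}

It is useful to compare free actions on trees with solutions of linear systems. If a finite system of homogeneous linear equations and inequalities with integer coefficients can be solved in some ordered abelian group, then it can be solved in $\Z$. A group imposes conditions of the same kind on its actions. A relation $zuz^{-1}=v$ says that $u$ and $v$ have equal translation lengths, and freeness says that lengths are positive. One might hope that a free action with arbitrary lengths can always be traded for one with integral lengths. Only free groups act freely on $\Z$--trees, so the natural target is $\Z^k$. Throughout, $\Z^k$, $\Q^k$ and $\R^k$ carry the lexicographic order.

\begin{definition}[$\Lambda$--free group]
Let $\Lambda$ be an ordered abelian group. An isometric action on a $\Lambda$--tree is \term{free} if no nontrivial element fixes a point or is an inversion. A group with such an action is \term{$\Lambda$--free}. We write $A_g$ for the axis of $g\neq1$ and $\ell(g)>0$ for its translation length.
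\end{definition}

The problem of describing these groups goes back to Alperin and Bass \cite{AB}. The finitely generated ones were analyzed by Rips for $\Lambda=\R$ (see \cite{GLP}), by Bass for $\Lambda=\Z^k$ \cite{Bass}, and by Guirardel for $\Lambda=\R^k$ \cite{Gui}. Limit groups are $\Z^k$--free \cite{KM}. Kharlampovich, Myasnikov and Serbin proved that every finitely presented $\Lambda$--free group is $\R^k$--free for some $k$ \cite{KMS1,KMS2}. Their main conjecture \cite[Conjecture~1]{KMS1} is that every such group is $\Z^k$--free for some $k$. The obstruction we find is a ratio of lengths.

\begin{definition}[Ratio; Component]
Positive elements $\alpha,\beta\in\Lambda$ have \term{ratio} $\rho\in\R_{>0}$ if, for all positive integers $m$ and $n$, we have $m\alpha<n\beta$ when $m\rho<n$ and $m\alpha>n\beta$ when $m\rho>n$. An \term{archimedean component} of $\Lambda$ is the quotient of two consecutive convex subgroups.
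\end{definition}

In $\Z^k$ and in $\Q^k$ a ratio is a quotient of leading coordinates, and so is rational.

\begin{theorem}[Irrational lengths can be forced]\label{main}
Let $d\geq3$, and let $\lambda$ be the positive root of $X^d-X^{d-1}-\dots-X-1$. There is a torsion free hyperbolic group $G$, a multiple HNN extension of a finitely generated free group over cyclic subgroups, with nontrivial elements $e_0,\dots,e_{d-1}$ such that:
\begin{enumerate}
\item $G$ acts freely on an $\R^2$--tree.
\item In every free action of $G$ on a $\Lambda$--tree, $\ell(e_i)$ and $\ell(e_{i+1})$ have ratio $\lambda$ for $0\leq i<d-1$.
\end{enumerate}
If $G$ is $\Lambda$--free then some archimedean component of $\Lambda$ has rational rank at least $d$. In particular $G$ is neither $\Z^k$--free nor $\Q^k$--free for any $k$.
\end{theorem}

The plan of the proof resembles that of Louder's bound on the lengths of strict resolutions \cite{Lou}. He places the homomorphisms under study in a finite dimensional space, singles out the essential components, on which no nontrivial element dies, and shows that Dehn twists cannot move a component. We use a vector space of lengths rather than a representation variety. A point is essential if no nontrivial element is forced to have a fixed point. We cut out a set of essential points which a certain product of Dehn twists must carry into itself. The twists act linearly, and invariance leaves only an eigenvector.

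\section{Splittings and prescribed lengths}

We refer to \cite{Chi} for $\Lambda$--trees. Two constructions will be used without comment. An embedding $\Lambda\hookrightarrow\Lambda'$ turns a free action on a $\Lambda$--tree into a free action on a $\Lambda'$--tree with the same translation lengths. If two groups act freely on pointed $\R$--trees, then their free product acts freely on the $\R$--tree obtained by gluing copies of these along the orbits of the base points.

The following formulas are in \cite[Chapter~3]{Chi}.

\begin{lemma}\label{formulas}
Let $g$ and $h$ be nontrivial elements of a group acting freely on a $\Lambda$--tree. If $A_g$ and $A_h$ are disjoint then
\[\ell(gh)=\ell(g)+\ell(h)+2\,d(A_g,A_h).\]
If they meet then $\max\{\ell(gh),\ell(gh^{-1})\}=\ell(g)+\ell(h)$, where $\ell(1)=0$.
\end{lemma}

The shortest segment joining two disjoint axes is the \term{bridge} between them.

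\begin{lemma}\label{bridges}
Let $A,B,C$ be axes such that $d(A,B)$ and $d(B,C)$ are positive and have sum $d(A,C)$. Then the bridge from $A$ to $C$ is the bridge from $A$ to $B$ followed by the bridge from $B$ to $C$.
\end{lemma}

\begin{proof}
Let $b$ and $b'$ be the endpoints on $B$ of the last two bridges. If $b\neq b'$ then $d(A,C)=d(A,B)+d(b,b')+d(B,C)$, which is too large. So the two bridges form a path from $A$ to $C$, and its length is $d(A,C)$.
\end{proof}

We need a special case of the combination theorem of Bass \cite[\S4]{Bass}.

\begin{theorem}[Bass]\label{bass}
Let a free group $F$ act freely on an $\R$--tree $T$. Let $u_1,v_1,\dots,u_m,v_m$ be nontrivial elements which are not proper powers, with $\ell(u_j)=\ell(v_j)$. Suppose that no two of $u_1,\dots,u_m,v_1^{-1},\dots,v_m^{-1}$ are conjugate in $F$. Then
\[\langle F,z_1,\dots,z_m\mid z_ju_jz_j^{-1}=v_j\rangle\]
acts freely on a $(\Z\times\R)$--tree, and hence on an $\R^2$--tree.
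\end{theorem}

We recall the construction. Take a copy of $T$ for each vertex of the Bass--Serre tree. The edges at a vertex correspond to the translates of the attracting ends of the $u_j$ and of the repelling ends of the $v_j$. By hypothesis, distinct edges correspond to distinct ends. For each edge join its two ends, putting points $p,q$ of the adjacent copies at distance $(1,\beta(p)+\beta'(q))$, where $\beta$ and $\beta'$ are Busemann functions. The edge group preserves this quantity because $\ell(u_j)=\ell(v_j)$. An element which fixes a point preserves a copy of $T$, and so is trivial.

The next lemma lets us make any finite set of linear relations among lengths compulsory.

\begin{lemma}[Prescribing lengths]\label{prescribe}
Let a finitely generated free group $F$ act freely on an $\R$--tree with length function $\ell_0$. Let $W\subset F\setminus\{1\}$ be finite, and let $\Gamma<\R$ be generated by $\ell_0(W)$. Then $F$ embeds in a torsion free, hyperbolic, $\R^2$--free group $G$ with the following property. For every free action of $G$ on a $\Lambda$--tree there is a homomorphism $\psi\colon\Gamma\to\Lambda$ such that
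\[\psi(\ell_0(w))=\ell(w)\qquad\text{for all }w\in W.\]
The group $G$ is a multiple HNN extension of a finitely generated free group over cyclic subgroups.
\end{lemma}

\begin{proof}
After passing to roots and discarding repetitions, we may assume that no element of $W$ is a proper power, and that none is conjugate to another or to the inverse of another.

The integral linear relations among the numbers $\ell_0(w)$ form a finitely generated group. Choose generators for it, and write each as an equality between two sums of terms $\ell_0(w)$, allowing repeated terms. Let $N\subset\R_{>0}$ be the finite set consisting of $\ell_0(W)$ and all partial sums of these sums.

We enlarge $F$ by adding free factors.
\begin{itemize}
\item For each $\alpha\in N$, add $\langle c_\alpha\rangle$, acting on a line with $\ell_0(c_\alpha)=\alpha$.
\item For each pair $\alpha\geq\beta$ in $N$ with $\alpha+\beta\in N$, add the fundamental group of a graph with two vertices joined by three edges $E_1,E_2,E_3$, of lengths $\beta/2$, $\alpha-\beta/2$ and $\beta/2$. It acts on the universal cover. The basis $a=E_1E_2^{-1}$, $b=E_1E_3^{-1}$ satisfies
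\[\ell_0(a)=\ell_0(ab^{-1})=\alpha,\qquad\ell_0(b)=\beta,\qquad\ell_0(ab)=\alpha+\beta.\]
\end{itemize}
The resulting free group $F'$ acts freely on an $\R$--tree. Let $U$ consist of $W$, the $c_\alpha$, and the elements $a,b,ab,ab^{-1}$ of each factor of the second kind. Again no element of $U$ is a proper power, and none is conjugate to another or to the inverse of another.

For each $\alpha\in N$ list the elements of $U$ of length $\alpha$ as $w_1,\dots,w_r$, and add stable letters conjugating $w_i$ to $w_{i+1}$ for $i<r$. Let $G$ be the resulting HNN extension of $F'$. It is torsion free. Each element of $U$ occurs at most once as a $u_j$ and at most once as a $v_j$, and no nontrivial element of a free group is conjugate to its inverse. So $G$ is $\R^2$--free by Theorem~\ref{bass}.

The cyclic groups generated by the elements of $U$ form a malnormal family in $F'$. Hence the edges of the Bass--Serre tree fixed by a nontrivial element form a segment which follows one of the lists, and there are fewer than $|U|$ of them. An acylindrical finite graph of finitely generated free groups with cyclic edge groups has hyperbolic fundamental group \cite{BF}, so $G$ is hyperbolic.

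Now let $G$ act freely on a $\Lambda$--tree. Elements of $U$ in the same list are conjugate, so there is a function $\psi\colon N\to\Lambda$ with $\psi(\ell_0(w))=\ell(w)$ for $w\in U$. In a factor of the second kind we have
\[\ell(ab^{-1})=\ell(a)<\ell(a)+\ell(b).\]
By Lemma~\ref{formulas} the axes of $a$ and $b$ meet and $\ell(ab)=\ell(a)+\ell(b)$. Thus $\psi(\alpha+\beta)=\psi(\alpha)+\psi(\beta)$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ lie in $N$. The lengths $\ell(w)$, $w\in W$, therefore satisfy all the chosen relations, and $\psi|_{\ell_0(W)}$ extends to $\Gamma$.
\end{proof}

\section{Dehn twisting a segment}

Fix $d\geq3$, and let $F_d$ be free on $x_0,\dots,x_{d-1}$.

\begin{definition}[$\sys(a)$; Essential]
Let $a=(a_0,\dots,a_{d-1})\in\R_{\geq0}^d$ and put $s=\sum a_i$. The \term{system} $\sys(a)$ consists of the segment $[0,s]$ and the translations
\[x_i\colon[0,a_i]\to[s-a_i,s].\]
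A word in the $x_i^{\pm1}$ defines a partial translation of $[0,s]$. Its domain is empty, a point, or a closed interval. The vector $a$ is \term{essential} if no reduced word representing a nontrivial element of $[F_d,F_d]$ is defined at more than one point.
\end{definition}

A word in $[F_d,F_d]$ has exponent sum zero in each letter, so it fixes every point at which it is defined. This remains true if the $a_i$ are perturbed, even infinitesimally, and it is the reason for the definition.

The next lemma is a form of the measure inequality for independent generators \cite{Lev,GLP}.

\begin{lemma}\label{holes}
If $a$ is essential then $a_i\geq s/2$ for some $i$.
\end{lemma}

\begin{proof}
Suppose that $m=\max a_i<s/2$. All domains and ranges lie in the set $\Omega=[0,m]\cup[s-m,s]$, which has measure $2m<s$.

Fix an integer $M$. For $c\in\R$ and $n\in\{1,\dots,M\}^d$ put $c(n)=c+\sum n_i(s-a_i)$. Let $X_c$ be the subgraph of the grid whose vertices are the $n$ with $c(n)\in\Omega$, and which has the edge leaving $n$ in the $i$th positive direction when $n_i<M$ and $c(n)\in[0,a_i]$. Then
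\[\int_\R|V(X_c)|\,dc=2mM^d,\qquad\int_\R|E(X_c)|\,dc=s(M-1)M^{d-1}.\]
For large $M$ the second integral exceeds the first. So $X_c$ contains an embedded cycle for all $c$ in a set of positive measure. The grid has finitely many embedded cycles, so one of them occurs for infinitely many $c$. It reads a nontrivial reduced word with zero exponent sums which is defined at infinitely many points.
\end{proof}

Consider the basis
\[y_{i-1}=x_0^{-1}x_i\quad(1\leq i\leq d-1),\qquad y_{d-1}=x_0\]
of $F_d$. Up to a cyclic permutation, it is obtained from the original basis by $d-1$ Dehn twists in HNN extensions over the trivial group.

\begin{lemma}[Twisting]\label{twist}
Suppose that $a_0\geq s/2$. Put $a_d=a_0-(a_1+\dots+a_{d-1})$ and $a'=(a_1,\dots,a_d)$. The translations of $\sys(a')$ are restrictions of the partial translations $y_0,\dots,y_{d-1}$ defined in $\sys(a)$. If $a$ is essential then so is $a'$.
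\end{lemma}

\begin{proof}
The coordinates of $a'$ are nonnegative and sum to $a_0$. For $i\geq1$ the range of $x_i$ lies in the range of $x_0$, so $x_0^{-1}x_i$ carries $[0,a_i]$ to $[a_0-a_i,a_0]$. Since $s-a_0=a_0-a_d$, the map $x_0$ carries $[0,a_d]$ to $[a_0-a_d,a_0]$. This is the first assertion.

If a word in the $y_i$ is defined at a point in $\sys(a')$, then its expression in the $x_i$ is defined at that point in $\sys(a)$. Free reduction can only enlarge the domain of a word. The second assertion follows.
\end{proof}

Let $\lambda$ be as in Theorem~\ref{main} and put $t=1/\lambda$, so that
\[1=t+t^2+\dots+t^d.\]
For $a=(1,t,\dots,t^{d-1})$ we have $a'=ta$. This vector has a stronger property than being essential.

\begin{lemma}\label{nofixed}
If $a=(1,t,\dots,t^{d-1})$ then no nontrivial reduced word has a fixed point in $\sys(a)$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $w$ be a shortest such word. It is cyclically reduced, and after inverting it we may assume that it contains a positive letter. Regard $w$ as a closed cyclic sequence of moves, read in the order in which they are applied.

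No point of $(a_0,s]$ lies in the domain of any $x_i$. So every visit to $(a_0,s]$ consists of a move $x_j$ followed by a move $x_k^{-1}$ with $k\neq j$. Call such a pair an \term{excursion}. Since $d\geq3$, the range of $x_j$ lies in $(a_0,s]$ for $j\geq1$. Hence every move $x_j^{\pm1}$ with $j\geq1$ belongs to an excursion.

The moves outside excursions are moves $x_0^{\pm1}$ between points of $[0,a_0]$. These are moves $y_{d-1}^{\pm1}$ of $\sys(a')$. An excursion can be replaced by the two moves $y_{j-1}$, $y_{k-1}^{-1}$ of $\sys(a')$ if $j,k\geq1$. It can be replaced by the single move $y_{j-1}$ if $k=0$, and by $y_{k-1}^{-1}$ if $j=0$. We obtain a closed sequence of moves in $\sys(a')$ which represents a conjugate of $w$.

Now $\sys(a')$ is a rescaled copy of $\sys(a)$. By minimality no excursion involves $x_0$. It follows that the word obtained from $w$ by lowering every index by one, modulo $d$, is again a shortest word with a fixed point. Repeating the argument, we find that for every $i$ the following holds: each letter $x_j$ of $w$ with $j\neq i$ is followed by a letter $x_k^{-1}$ with $k\notin\{i,j\}$.

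Fix an occurrence of a positive letter $x_j$. Any choice of $i\neq j$ shows that it is followed by some $x_k^{-1}$ with $k\neq j$. The choice $i=k$ then gives a contradiction.
\end{proof}

\begin{lemma}\label{model}
Let $a$ be a positive multiple of $(1,t,\dots,t^{d-1})$. Then $F_d$ acts freely on an $\R$--tree containing $[0,s]$, in such a way that each $x_i$ extends the corresponding translation of $\sys(a)$.
\end{lemma}

\begin{proof}
Use the geometric tree of the system \cite[\S I]{GL}. This is an $\R$--tree containing $[0,s]$, with an action of $F_d$ extending the given translations. Every orbit meets $[0,s]$, and a reduced word carries a point of $[0,s]$ into $[0,s]$ only if it is defined at that point in $\sys(a)$. If a nontrivial element fixed a point, then a conjugate would fix a point of $[0,s]$, contrary to Lemma~\ref{nofixed}.
\end{proof}

\section{After twisting, intersecting}

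Lemma~\ref{holes} says that an essential vector has a dominant coordinate, but it does not say which one. We remove this freedom by requiring several linearly related vectors to be essential at once.

Let $K=\Q(\lambda)\subset\R$. By a theorem of Brauer \cite{Bra}, the polynomial defining $\lambda$ is irreducible and its other roots lie in the open unit disk. So $1,t,\dots,t^{d-1}$ is a basis for $K$ over $\Q$. For $1\leq j\leq d-1$ put
\[h_j=\lambda^{d-1}\bigl(1+t+\dots+t^{d-1}-2t^j\bigr)=\lambda^d-2\lambda^{d-1-j}.\]

\begin{lemma}\label{perron}
For every embedding $\sigma\colon K\to\mathbb{C}$ other than the inclusion we have $|\sigma(h_j)|<h_j$.
\end{lemma}

\begin{proof}
We have $h_j\geq\lambda^{d-2}(\lambda^2-2)$ and $|\sigma(h_j)|\leq|\sigma(\lambda)|^d+2<3$. If $d\geq4$ then $\lambda>1.9$, and so $h_j>5$. If $d=3$ then $\lambda>1.83$, and so $h_j\geq\lambda^2-\lambda+1>2.5$. In this case the other two roots are complex conjugates with product $1/\lambda$. Thus $|\sigma(\lambda)|^3<0.41$ and $|\sigma(h_j)|<2.5$.
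\end{proof}

The following construction of an invariant cone is modeled on Lind's for Perron numbers \cite{Lin}.

\begin{lemma}\label{cone}
There is a finite set $P\subset K$ of positive numbers, containing $1$, such that $h_j\gamma$ lies in the interior of the convex cone spanned by $P$ in $K\otimes_\Q\R$, for every $\gamma\in P$ and every $j$.
\end{lemma}

\begin{proof}
Write $K\otimes_\Q\R=\R\times E$. Here the first factor comes from the inclusion, and $E$ is the product of the copies of $\R$ and $\mathbb{C}$ coming from the other embeddings. Give $E$ the supremum norm. For positive $\gamma\in K$, let $\overline\gamma$ be the image of $\gamma$ in $E$ divided by the real number $\gamma$. The map $\gamma\mapsto\overline\gamma$ is multiplicative. It has dense image, because $K$ is dense in $K\otimes_\Q\R$.

By Lemma~\ref{perron} there is $\theta\in(0,1)$ with $\|\overline{h_j}\|\leq\theta$ for all $j$. Choose a finite set $P$ of positive elements, containing $1$, such that the points $\overline\gamma$ have norm less than $1/\theta$ and their convex hull contains the closed unit ball. Then $\|\overline{h_j\gamma}\|<1$ for $\gamma\in P$, so $\overline{h_j\gamma}$ is interior to this hull.
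\end{proof}

Fix such a set $P$. Our parameter space is the $d$--dimensional real vector space of $\Q$--linear maps $L\colon K\to\R$. Each $L$ extends to a real linear functional on $K\otimes_\Q\R$.

\begin{definition}[Essential set]
For $\gamma\in P$ put
\[a(L,\gamma)=\bigl(L(\gamma),L(\gamma t),\dots,L(\gamma t^{d-1})\bigr).\]
The \term{essential set} $\ess$ consists of the maps $L\neq0$ such that $a(L,\gamma)$ is nonnegative and essential for every $\gamma\in P$. The \term{twist} of $L$ is the map $\tau L\colon x\mapsto L(tx)$.
\end{definition}

\begin{theorem}\label{ray}
The twist carries $\ess$ into itself, and $\ess$ consists of the positive multiples of the inclusion $K\hookrightarrow\R$.
\end{theorem}

\begin{proof}
Let $L\in\ess$. The functional $x\mapsto L(t^{d-1}x)$ is nonzero, and it is nonnegative on $P$. It is therefore positive on the interior of the cone spanned by $P$. Fix $\gamma\in P$ and write $a=a(L,\gamma)$. By Lemma~\ref{cone},
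\[s-2a_j=L(t^{d-1}h_j\gamma)>0\qquad(1\leq j\leq d-1).\]
Lemma~\ref{holes} leaves only the possibility $a_0\geq s/2$. By Lemma~\ref{twist} the vector $a'$ is nonnegative and essential. Its last coordinate is
\[L\bigl(\gamma(1-t-\dots-t^{d-1})\bigr)=L(\gamma t^d),\]
so $a'=a(\tau L,\gamma)$. As $\gamma$ was arbitrary and $\tau$ is invertible, $\tau L\in\ess$.

By induction $\tau^nL\in\ess$ for all $n\geq0$. Taking $\gamma=1$, we see that the numbers $L(t^n)$ are nonnegative, and that each is the sum of the next $d$. In particular they are bounded. Write $L=\sum_\sigma c_\sigma\sigma$, with complex coefficients, as a combination of the $d$ embeddings of $K$. The numbers $\sigma(t)$ are distinct. By inverting a Vandermonde matrix we can express each $c_\sigma\sigma(t)^n$ as a fixed linear combination of $L(t^n),\dots,L(t^{n+d-1})$, so it too is bounded. Since $|\sigma(t)|>1$ unless $\sigma$ is the inclusion, all other coefficients vanish. Thus $L$ is a multiple of the inclusion, and the multiple is positive because $L(1)\geq0$ and $L\neq0$.

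Conversely, these multiples lie in $\ess$ by Lemma~\ref{nofixed}.
\end{proof}

\section{Application to free actions on $\Lambda$--trees}

It remains to build a group each of whose free actions determines a point of $\ess$. Lemma~\ref{prescribe} only controls translation lengths, so we mark the endpoints of each segment with axes.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The group.} Let $\gamma\in P$. Put $a_i=\gamma t^i$ and $s=\sum a_i$, suppressing $\gamma$ from the notation. Take a copy of $F_d$ acting on the tree of Lemma~\ref{model}, and write $[p,q]$ for the segment $[0,s]$.

The segments $[p,q]$ and $x_i[p,q]$ overlap in $[x_ip,q]$, which has length $a_i>0$. So the points $p$, $x_ip$, $q$, $x_iq$ lie on a segment in this order, and
\[d(p,x_ip)=d(q,x_iq)=s-a_i,\qquad d(p,x_iq)=2s-a_i.\]
Add free factors $\langle u\rangle$ and $\langle v\rangle$, acting with translation length $1$ on lines attached at $p$ and at $q$ respectively. Add also free factors $\langle e_{\gamma,i}\rangle$ with translation lengths $a_i$. Let $F$ be the free product of all these groups, over all $\gamma\in P$. It acts freely on an $\R$--tree, with length function $\ell_0$. By Lemma~\ref{formulas},
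\begin{equation}\label{lengths}
\begin{aligned}
\ell_0(uv)&=2+2s,\\
\ell_0(u\,x_iux_i^{-1})=\ell_0(v\,x_ivx_i^{-1})&=2+2(s-a_i),\\
\ell_0(u\,x_ivx_i^{-1})&=2+2(2s-a_i).
\end{aligned}
\end{equation}
Let $W$ consist of the elements $e_{\gamma,i}$, $u$, $v$ and the products in \eqref{lengths}, for all $\gamma$ and $i$. Let $G$ be the group provided by Lemma~\ref{prescribe}, and put $e_i=e_{1,i}$. Then $G$ has the stated form and satisfies (1).

\emph{The segments.} Let $G$ act freely on a $\Lambda$--tree. Replacing $\Lambda$ by $\Lambda\otimes\Q$, we may assume that $\Lambda$ is divisible. The numbers $\ell_0(W)$ lie in $K$ and span it over $\Q$. So Lemma~\ref{prescribe} gives a $\Q$--linear map $\psi\colon K\to\Lambda$ with $\psi(\ell_0(w))=\ell(w)$ for $w\in W$. In particular
\[\psi(\gamma t^i)=\ell(e_{\gamma,i})>0\qquad(\gamma\in P,\ 0\leq i\leq d-1).\]

Fix $\gamma$. The elements $\psi(s)$ and $\psi(s-a_i)$ are sums of these lengths, and so are positive. Apply $\psi$ to \eqref{lengths} and use $\ell(u)=\ell(v)=\psi(1)$. Lemma~\ref{formulas} shows that in the given $\Lambda$--tree
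\begin{gather*}
d(A_u,A_v)=\psi(s),\qquad d(A_u,x_iA_v)=\psi(s)+\psi(s-a_i),\\
d(A_u,x_iA_u)=d(A_v,x_iA_v)=\psi(s-a_i).
\end{gather*}
Let $J$ be the bridge from $A_u$ to $A_v$, identified with $[0,\psi(s)]\subset\Lambda$. Let $I$ be the bridge from $A_u$ to $x_iA_v$. Lemma~\ref{bridges}, applied to $A_u,A_v,x_iA_v$, shows that $J$ is an initial segment of $I$. Applied to $A_u,x_iA_u,x_iA_v$, it shows that $x_iJ$ is a terminal segment of $I$, with the same orientation. Therefore
\begin{equation}\label{translate}
x_i\text{ acts on }[0,\psi(a_i)]\subset J\text{ as translation by }\psi(s-a_i)\text{, with image in }J.
\end{equation}

\emph{The point of $\ess$.} Let $\mu$ be the largest of the lengths $\ell(e_{\gamma,i})$, and let $\Lambda^+$ be the convex subgroup it generates. Then $\psi(K)\subset\Lambda^+$, since the $t^i$ span $K$. Let $\st\colon\Lambda^+\to\R$ be the weakly order preserving homomorphism with $\st(\mu)=1$, and put $L=\st\circ\psi$. Then $L\neq0$, and each $a(L,\gamma)$ is nonnegative.

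Suppose that some $a(L,\gamma)$ is not essential. Then a reduced word $w$, representing a nontrivial element of $[F_d,F_d]$, is defined on an open interval in $\sys(a(L,\gamma))$. Choose a rational $r\in(0,1)$ such that $rL(s)$ lies in this interval. When the letters of $w$ are applied in turn to $rL(s)$, each is applied at an interior point of its domain. A strict inequality between values of $\st$ implies the same inequality in $\Lambda$. So, starting from the point $r\psi(s)\in J$, each letter of $w$ acts by the translation \eqref{translate} or by its inverse. The exponent sums of $w$ vanish, so $w$ fixes this point. But $F_d$ embeds in $G$, which acts freely. This contradiction shows that $L\in\ess$.

By Theorem~\ref{ray} there is $c>0$ such that
\[\st(\ell(e_i))=L(t^i)=ct^i\qquad(0\leq i\leq d-1).\]
This proves (2). The numbers $ct^i$ are linearly independent over $\Q$, so the archimedean component $\Lambda^+/\ker(\st)$ has rational rank at least $d$. Passing to $\Lambda\otimes\Q$ did not change the rational ranks of the components. The components of $\Z^k$ and $\Q^k$ have rank one, and the last assertion follows.
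\end{proof}

\section{Remarks}

The exponent $2$ in Theorem~\ref{main} cannot be lowered. By Rips' theorem a finitely generated $\R$--free group is a free product of free abelian groups and non-exceptional surface groups. Such a group is a limit group, and so is $\Z^k$--free for some $k$ \cite{KM}. The conjecture also fails for regular actions, those with all branch points in one orbit. Indeed, every finitely presented $\Lambda$--free group embeds in a finitely presented group with a regular free action \cite{KMS1}, and subgroups of $\Z^k$--free groups are $\Z^k$--free.

From \cite{Lou} we have taken the term ``essential''. Both arguments involve an essential part of a parameter space and its invariance under Dehn twists. Louder obtains invariance from the irreducibility of complex analytic families. Here it comes from Lemmas~\ref{holes} and~\ref{cone}, and no result of his paper is used.

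The systems $\sys(a)$ and their renormalization are not new. The subtraction $a\mapsto a'$ is the algorithm of Arnoux and Rauzy \cite{AR}, and its fixed direction is that of the Arnoux--Yoccoz examples \cite{AY}. For $d=3$, the directions in which one can forever subtract the two smaller coordinates from the largest form the Rauzy gasket \cite{AS}. Its connection with systems of isometries is due to Levitt \cite{Lev} and Dynnikov \cite{Dyn}; see also \cite{AHS}. Dynnikov and Skripchenko \cite{DS} study the related instability of minimal interval exchanges under integral linear restrictions. Rational points are dense in the Rauzy gasket, so one copy of it cannot force an irrational ratio. The new steps are Theorem~\ref{ray}, which isolates an irrational point by intersecting finitely many rational linear images, and the realization of this intersection by a single group.

We do not know whether a quadratic ratio can be forced, or whether the groups of Theorem~\ref{main} have $\Z^k$--free subgroups of finite index.

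\begin{thebibliography}{KMS13}

\bibitem[AB87]{AB} R.~Alperin and H.~Bass, \emph{Length functions of group actions on $\Lambda$--trees}, Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987, 265--378.

\bibitem[AHS16]{AHS} A.~Avila, P.~Hubert and A.~Skripchenko, \emph{Diffusion for chaotic plane sections of 3-periodic surfaces}, Invent. Math. 206 (2016), 109--146.

\bibitem[AR91]{AR} P.~Arnoux and G.~Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France 119 (1991), 199--215.

\bibitem[AS13]{AS} P.~Arnoux and \v{S}.~Starosta, \emph{The Rauzy gasket}, Further developments in fractals and related fields, Birkh\"auser, 2013, 1--23.

\bibitem[AY81]{AY} P.~Arnoux and J.-C.~Yoccoz, \emph{Construction de diff\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris 292 (1981), 75--78.

\bibitem[Bas91]{Bass} H.~Bass, \emph{Group actions on non-Archimedean trees}, Arboreal group theory, Math. Sci. Res. Inst. Publ. 19, Springer, 1991, 69--131.

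\bibitem[BF92]{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum and correction, 43 (1996), 783--788.

\bibitem[Bra51]{Bra} A.~Brauer, \emph{On algebraic equations with all but one root in the interior of the unit circle}, Math. Nachr. 4 (1951), 250--257.

\bibitem[Chi01]{Chi} I.~Chiswell, \emph{Introduction to $\Lambda$--trees}, World Scientific, 2001.

\bibitem[DS17]{DS} I.~Dynnikov and A.~Skripchenko, \emph{Minimality of interval exchange transformations with restrictions}, J. Mod. Dyn. 11 (2017), 219--248.

\bibitem[Dyn08]{Dyn} I.~Dynnikov, \emph{Interval identification systems and plane sections of 3-periodic surfaces}, Proc. Steklov Inst. Math. 263 (2008), 65--77.

\bibitem[GL95]{GL} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\R$--trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 549--570.

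\bibitem[GLP94]{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$--trees}, Israel J. Math. 87 (1994), 403--428.

\bibitem[Gui04]{Gui} V.~Guirardel, \emph{Limit groups and groups acting freely on $\R^n$--trees}, Geom. Topol. 8 (2004), 1427--1470.

\bibitem[KM98]{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Irreducible affine varieties over a free group II}, J. Algebra 200 (1998), 517--570.

\bibitem[KMS09]{KMS1} O.~Kharlampovich, A.~Myasnikov and D.~Serbin, \emph{Groups acting freely on $\Lambda$--trees}, arXiv:0911.0209.

\bibitem[KMS13]{KMS2} O.~Kharlampovich, A.~Myasnikov and D.~Serbin, \emph{Actions, length functions, and non-Archimedean words}, Internat. J. Algebra Comput. 23 (2013), 325--455.

\bibitem[Lev93]{Lev} G.~Levitt, \emph{La dynamique des pseudogroupes de rotations}, Invent. Math. 113 (1993), 633--670.

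\bibitem[Lin84]{Lin} D.~Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984), 283--300.

\bibitem[Lou07]{Lou} L.~Louder, \emph{Krull dimension for limit groups I: Bounding strict resolutions}, arXiv:math/0702115.

\end{thebibliography}

\end{document}
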